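# Generalized Vassiliev relations from the conjugation invariance of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Kazarian, Krasilnikov, Lando and Shapiro [KKLS] says that the universal $\mathfrak{gl}$- and $\mathfrak{so}$-weight systems on permutations satisfy two families of generalized Vassiliev relations. We prove all four cases at once by exhibiting each relation as the derivative of a constant. No recurrence relation is used, and no terms have to be matched. We also give an elementary proof of the averaging formula stated in [KKLS], which Zaitsev proved using Hecke and reflection equation algebras.

## 1. The main theorem and its known proofs

### The relations

A *diagram* $D$ is a finite linearly ordered set $L$ of *legs*, together with a permutation $\alpha$ of $L$. Choose a leg $p$, called the *free leg*, and a cycle $c$ of $\alpha$. For $q\ne p$, let $D_q^{\rm before}$ and $D_q^{\rm after}$ be the diagrams obtained by moving $p$ to the position immediately before, or immediately after, $q$. Only the order of $L$ changes, not $\alpha$.

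A function $w$ on diagrams satisfies the *generalized Vassiliev relations* if, for all $D$, $p$ and $c$,

$$
\sum_{q\in c\setminus\{p\}}\Bigl(w(D_q^{\rm before})-w(D_q^{\rm after})\Bigr)=0. \tag{V}
$$

In [KKLS], (V) is called a *one-hyper-arc* relation if $p\in c$, and a *two-hyper-arc* relation if $p\notin c$.

### The weight systems

We work over $\mathbb C$. Let $E_{ij}$ be the $N\times N$ matrix units, and put $\bar i=N+1-i$. The Lie algebra $\mathfrak g=\mathfrak{gl}(N)$ is spanned by $X_{ij}=E_{ij}$, and $\mathfrak g=\mathfrak{so}(N)$ is spanned by $X_{ij}=E_{ij}-E_{\bar j\bar i}$. In both cases,

$$
w_{\mathfrak g}(D)=\sum_{i\in\{1,\dots,N\}^L}\ \prod_{q\in L}X_{i_q\,i_{\alpha(q)}}\ \in U(\mathfrak g). \tag{1}
$$

Products over legs are taken in the enveloping algebra $U(\mathfrak g)$, in the order of $L$. The Casimir element $C_k$ is the value of (1) on the cycle $(1\,2\,\dots\,k)$.

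The *universal* weight systems are the polynomials

$$
w_{\mathfrak{gl}}(D)\in\mathbb C[N,C_1,C_2,\dots],\qquad
w_{\mathfrak{so}}(D)\in\mathbb C[N,C_2,C_4,\dots]
$$

that specialize to (1) for every $N$. They were constructed in [Y, KL] and [KY], respectively. They can equivalently be described by recurrences, whose consistency is established in those papers by means of (1).

These polynomials are unique, for the following standard reason.

**(U)** *A polynomial in either ring that specializes to zero for all large $N$ is zero.*

Indeed, the symbol of $C_k$, restricted to diagonal matrices, is the $k$-th power sum. So any fixed finite set of the generators $C_k$ is algebraically independent for large $N$. Each coefficient is then a polynomial in $N$ with infinitely many roots.

**Theorem 1** ([KKLS, Theorems 4.1 and 4.11]). *The weight systems $w_{\mathfrak{gl}}$ and $w_{\mathfrak{so}}$ satisfy all the relations* (V).

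### Previous proofs

Numbering and comparisons refer to the arXiv version of [KKLS]. Its proof, the simplest I know of, applies the recurrence to each difference in (V). This produces diagrams with one leg fewer, which are then cancelled in pairs.

That argument is short in the one case written out there, the two-hyper-arc relation for $\mathfrak{gl}$. The other three cases are described as similar, but they need more bookkeeping:

- If $p\in c$, the recurrence splits a cycle instead of merging two. It also has an exceptional form when the two legs are consecutive in the cycle.
- For $\mathfrak{so}$, the recurrence has two further terms. These are "extended permutation graphs" rather than permutations, and they carry sign rules.

The classical proof of the four-term relation for chord diagrams uses invariance of the Casimir tensor [BN, CDM]. The authors of [KKLS] remark that this proof can be reproduced for permutations. They give no details, finding the recurrence easier.

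### What is new

Our proof uses the classical idea of invariance. On its face, that idea concerns a leg acting on a *different* cycle. The additional step here is to expand the free leg in an **orthonormal** basis and freeze its value $a$. Conjugation by $e^{ta}$ fixes $a$, so it no longer matters whether the free leg belongs to $c$.

One argument, about as long as the single case written in [KKLS], then covers both relations and both Lie algebras. It needs no recurrence, structure constants or auxiliary diagrams. It also shows that (V) holds for each value $a$ separately.

Section 3 gives a new proof of the averaging formula. It is independent of Section 2.

## 2. Proof of Theorem 1

By (U), it suffices to prove (V) for $w_{\mathfrak g}$.

Put $\langle x,y\rangle=\operatorname{tr}(xy)$ on $\mathfrak{gl}(N)$ and $\langle x,y\rangle=\frac12\operatorname{tr}(xy)$ on $\mathfrak{so}(N)$. In both cases $\langle X_{ij},y\rangle=y_{ji}$ for $y\in\mathfrak g$. So this symmetric bilinear form is nondegenerate, it has an orthonormal basis $B$, and $X_{ij}=\sum_{y\in B}y_{ji}\,y$. Substituting in (1) and summing over $i$ gives

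$$
w_{\mathfrak g}(D)=\sum_{y\in B^L}\tau(y)\prod_{q\in L}y_q,
\qquad
\tau(y)=\prod_{\substack{\text{cycles }(q_1\dots q_\ell)\\ \text{of }\alpha}}\operatorname{tr}(y_{q_\ell}\cdots y_{q_1}). \tag{2}
$$

The products inside the traces are matrix products. The scalar $\tau(y)$ does not depend on the order of $L$.

Fix $a\in B$. Let $y_q(t)=e^{ta}y_qe^{-ta}\in\mathfrak g$ for $q\in c$, and $y_q(t)=y_q$ for $q\notin c$. Consider

$$
G_a(t)=\sum_{y\in B^L,\ y_p=a}\tau(y)\prod_{q\ne p}y_q(t),
$$

a smooth function with values in a finite-dimensional subspace of $U(\mathfrak g)$.

*The function $G_a$ is constant.* The trace is invariant under conjugation, so we may replace $\tau(y)$ by $\tau(y(t))$. Also $y_p(t)=a$, whether or not $p\in c$. Hence $G_a(t)$ is the sum $G_a(0)$ with each $y_q$, $q\in c\setminus\{p\}$, running over the orthonormal basis $e^{ta}Be^{-ta}$ instead of $B$. This does not change the sum: each such $y_q$ enters bilinearly, and for a bilinear map $\beta$ the sum $\sum_{y\in B}\beta(y,y)$ is the same for all orthonormal bases $B$.

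*Its derivative gives the relation.* By the Leibniz rule, $G_a'(0)$ is obtained by replacing one factor $y_q$ by $ay_q-y_qa$ and summing over $q\in c\setminus\{p\}$. Since $a=y_p$, this inserts the free leg just before $q$ with sign $+$, and just after $q$ with sign $-$. By (2),

$$
0=\sum_{a\in B}G_a'(0)=\sum_{q\in c\setminus\{p\}}\Bigl(w_{\mathfrak g}(D_q^{\rm before})-w_{\mathfrak g}(D_q^{\rm after})\Bigr).\qquad\blacksquare
$$

**Remark 1.** Invariance under cyclic shifts was not assumed, and it follows. As observed in [KKLS], the sum of (V) over all cycles $c$ telescopes to $w(p\text{ first})=w(p\text{ last})$. So Theorem 1 also holds for diagrams on a circle, the *hyper chord diagrams*.

**Remark 2.** Let $\mathfrak g$ be any finite-dimensional complex Lie algebra with a nondegenerate invariant symmetric form. In (2), replace the trace of $\ell$ factors by any $\operatorname{ad}$-invariant, cyclically symmetric $\ell$-linear form, such as the trace in a finite-dimensional representation. The same proof, with $e^{t\operatorname{ad}a}$ in place of conjugation, shows that (2) satisfies (V).

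## 3. The averaging formula

### Statement

Write $\mathfrak{gl}(N)=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, the strictly lower triangular, diagonal and strictly upper triangular matrices, and put $U=U(\mathfrak{gl}(N))$. The Harish-Chandra projection $\phi:U\to U(\mathfrak h)$ is the projection along $\mathfrak n_-U+U\mathfrak n_+$.

Two classical facts are needed to define the terms of the formula:

- The projection $\phi$ is injective on the centre of $U$, which contains the $C_k$ (Harish-Chandra).
- For each $k\ge0$ there is a polynomial $S_k\in\mathbb C[N,C_1,\dots,C_k]$ such that $\phi(S_k)=h_k(x_1,\dots,x_N)$ for every $N$. Here $h_k$ is the complete symmetric polynomial and $x_j=E_{jj}+\frac{N+1}2-j$. This is the *Schur substitution*, which comes from the Perelomov–Popov formula [PP].

Let $A_m$ be the average of $w_{\mathfrak{gl}}(\alpha)$ over the $m!$ permutations $\alpha$ of $\{1,\dots,m\}$. Write $(n)_k=n(n-1)\cdots(n-k+1)$, and define $b_j(N)$ by

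$$
J(t):=\left(\frac{t}{e^{t/2}-e^{-t/2}}\right)^{N-1}=\sum_{j\ge0}b_j(N)\,t^{2j}.
$$

Since $\log J=(N-1)(-t^2/24+t^4/2880-\cdots)$, each $b_j$ is a polynomial in $N$ of degree exactly $j$.

**Theorem 2** (conjectured in [KKLS], proved by Zaitsev [Z]). *For every $m\ge0$,*

$$
A_m=\sum_{0\le 2j\le m}b_j(N)\,(N+m-1)_{2j}\,S_{m-2j}.
$$

This is the content of Theorems 4.7 and 4.9 of [KKLS], and it is the source of the KP tau-functions in that paper. We use the normalization of [Z], since the formulas in the arXiv version of [KKLS] contain misprints in the exponent and the factorials.

Zaitsev builds a quantum weight system on Hecke algebras from $R$-matrices and the reflection equation algebra. He computes its average in terms of $q$-Bernoulli polynomials and lets $q\to1$. This also yields a $q$-analogue, which we do not reprove. Our proof uses Dirichlet's integral twice, with one change of variables in between.

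### Proof

By (U) and the injectivity of $\phi$ on the centre, it suffices to fix $N\ge2$ and compare the images of both sides under $\phi$. These images are polynomials in the $E_{jj}$, so it suffices to compare them at $E_{jj}=\lambda_j$ for each $\lambda\in\mathbb Z^N$. Write $\phi_\lambda(u)$ for this value of $\phi(u)$, and now let $x_j=\lambda_j+\frac{N+1}2-j$. We must show that

$$
\sum_{m\ge0}\frac{\phi_\lambda(A_m)\,t^m}{(N+m-1)!}
=J(t)\sum_{k\ge0}\frac{h_k(x)\,t^k}{(N+k-1)!}. \tag{3}
$$

Let $\Sigma=\{s\in\mathbb R_{\ge0}^N:\sum s_j=1\}$, with the measure $ds=ds_1\cdots ds_{N-1}$. Dirichlet's integral is

$$
\int_\Sigma s_1^{n_1}\cdots s_N^{n_N}\,ds=\frac{n_1!\cdots n_N!}{(N-1+n_1+\dots+n_N)!}. \tag{4}
$$

**Step 1. The average is a moment of a rank-one projection.** For $s\in\Sigma$ put $z_j=\sqrt{s_j}\,\zeta_j$, where the $\zeta_j$ are independent and uniform on the unit circle. Let

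$$
P=\sum_{i,j}z_i\overline{z_j}\,E_{ij}.
$$

Write $\int$ for averaging over $\zeta$ followed by integration over $\Sigma$.

Expand the power $P^m$ in $U$. The word $E_{i_1j_1}\cdots E_{i_mj_m}$ has coefficient $\prod_q z_{i_q}\overline{z_{j_q}}$. This averages to zero unless the sequence $j$ is a rearrangement of $i$. In that case it equals $\prod_k s_k^{n_k}$, where $n_k$ is the multiplicity of $k$ in $i$, and exactly $n_1!\cdots n_N!$ permutations $\alpha$ satisfy $j=i\circ\alpha$. Comparing (4) with (1), we get

$$
\int\frac{P^m}{m!}=\frac{A_m}{(N+m-1)!}. \tag{5}
$$

**Step 2. Principal minors compute $\phi$.** Let $\Delta_k(g)$ be the upper left $k\times k$ minor of a matrix $g$, with $\Delta_0=1$. For $g$ near the identity $I$, put

$$
f(g)=\prod_{k=1}^N\left(\frac{\Delta_k(g)}{\Delta_{k-1}(g)}\right)^{\lambda_k}.
$$

Let $U$ act by left-invariant differential operators, so that

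$$
(y_1\cdots y_mf)(I)=\partial_{t_1}\cdots\partial_{t_m}f(e^{t_1y_1}\cdots e^{t_my_m})\big|_{t_1=\dots=t_m=0}.
$$

The minors $\Delta_k$ are unchanged by lower unitriangular factors on the left and upper unitriangular factors on the right. So the functional $u\mapsto(uf)(I)$ vanishes on $\mathfrak n_-U+U\mathfrak n_+$. On $U(\mathfrak h)$ it is evaluation at $\lambda$, because $f(\operatorname{diag}(e^{t_k}))=e^{\sum\lambda_kt_k}$. Hence it equals $\phi_\lambda$.

Taylor's formula now gives $f(e^{tP})=\sum_m\phi_\lambda(P^m)\,t^m/m!$. For small $t$ the convergence is uniform in $P$, which ranges over a compact set. By (5), the left side of (3) equals $\int f(e^{tP})$.

**Step 3. A change of variables.** Take a small $t>0$. As a matrix, $P$ is a projection of rank one. Therefore $e^{tP}=I+(e^t-1)P$, and

$$
\Delta_k(e^{tP})=1+(e^t-1)(s_1+\dots+s_k).
$$

These numbers increase weakly from $\Delta_0=1$ to $\Delta_N=e^t$. So the equations

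$$
1+(e^t-1)(s_1+\dots+s_k)=e^{t(r_1+\dots+r_k)},\qquad k=1,\dots,N,
$$

define a diffeomorphism $s\mapsto r$ of $\Sigma$, and $f(e^{tP})=e^{t\sum\lambda_jr_j}$. In the coordinates given by partial sums the Jacobian matrix is diagonal, so

$$
ds=\prod_{k=1}^{N-1}\frac{t\,e^{t(r_1+\dots+r_k)}}{e^t-1}\;dr
=J(t)\,e^{t\sum_j\left(\frac{N+1}2-j\right)r_j}\,dr.
$$

The second equality uses $e^t-1=e^{t/2}(e^{t/2}-e^{-t/2})$ and $\sum r_j=1$. Consequently,

$$
\int f(e^{tP})=J(t)\int_\Sigma e^{t\sum x_jr_j}\,dr
=J(t)\sum_{k\ge0}\frac{h_k(x)\,t^k}{(N+k-1)!},
$$

where the last step expands the exponential and applies (4). This proves (3). $\blacksquare$

Thus the factor $J(t)$ and the shift $\frac{N+1}2-j$ both come from a single Jacobian.

**Credit.** The function $f$ is the classical highest-weight matrix coefficient. The link between rank-one orbital integrals and the simplex appears in [OV], where it is attributed to Okounkov. For dominant $\lambda$, the integral in Step 3 is, up to a constant, the normalized Schur function $s_\lambda(e^t,1,\dots,1)/s_\lambda(1,\dots,1)$, for which [GP] gives a contour integral. No result of [OV] or [GP] is used above.
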